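\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\dodd}{\delta^{\mathrm{odd}}}
\newcommand{\dev}{\delta^{\mathrm{even}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\rad}{rad}

\title[Rational points on random hyperelliptic curves]
{Bounds for the probability that a hyperelliptic curve of large genus
has a rational point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
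Let $g$ be large. We show that the curves $y^2=f(x)$, with $f$ monic of
degree $2g+1$, that have an affine rational point have upper density at
most $(4+o(1))2^{-g}$. The previous bound was $(12g+20)2^{-g}$.
For $f$ of degree $2g+2$ we find the asymptotics of the Euler product
that governs two-cover descent. This improves the bound $o(2^{-g})$ for
curves with a rational point to $2^{-g}\exp(-(c+o(1))g/\log g)$, where
$c=1/\log 4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Let $g\ge2$, and let $f=f_0x^n+f_1x^{n-1}+\dots+f_n$ be a separable
polynomial of degree $n$ over $\Z$. Write $C$ for the smooth projective
curve $y^2=f(x)$ and $J$ for its Jacobian. We consider two families of
curves of genus $g$.

In the \emph{odd family}, $n=2g+1$ and $f_0=1$, and the curves are
ordered by $\max_{i\ge1}|f_i|^{1/i}$. Each has a rational point $\infty$.
Let $\dodd_g$ be the upper density of those that have another rational
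point. In the \emph{even family}, $n=2g+2$, and the curves are ordered by
$\max|f_i|$. Let $\dev_g$ be the upper density of those that have any
rational point.

Both densities are conjectured to be zero. Poonen and Stoll \cite{PS} and
Bhargava \cite{Bh} proved, respectively, that
$$
\dodd_g\le(12g+20)2^{-g}\qquad\text{and}\qquad \dev_g=o(2^{-g}).
$$
Their methods and the underlying Selmer averages have since been extended
to other families and other ground fields (see, for example,
\cite{SW,BSW}), but we know of no improvement to these two rates. Both
proofs count $2$-Selmer elements subject to local conditions. We do not
prove the conjecture. We determine how much such a count yields when $g$
is large, and this improves both rates.

\begin{theorem}\label{thm:odd}
As $g\to\infty$, we have $\dodd_g\le(4+o(1))\,2^{-g}$.
\end{theorem}

To state the second theorem, let $J^1$ be the variety of divisor classes
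of degree one on $C$. In the odd family we identify $J^1$ with $J$ by
means of $\infty$. For $f$ with coefficients in $\Z_p$, set
$$
A_p(f)=J^1(\Q_p)/2J(\Q_p),\qquad
W_p(f)=\text{the image of $C(\Q_p)$ in $A_p(f)$}.
$$
A random $f$ over $\Z_p$ is one whose free coefficients are independent
and Haar distributed. Writing $\E$ for expectation, put
$$
w_p(f)=\frac{|W_p(f)|}{|J(\Q_p)/2J(\Q_p)|}\le1,\qquad \mu_p=\E\,w_p .
$$

\begin{theorem}\label{thm:even}
In the even family,
\begin{equation}\label{eq:product}
\prod_p\mu_p=2^{-g}\exp\left(-\frac{g}{(\log4)\log g}
+O\Bigl(\frac{g}{(\log g)^2}\Bigr)\right),
\end{equation}
and $\dev_g$ is at most twice this quantity.
\end{theorem}

\begin{remark}
The same bound holds for the upper density of curves that survive the
two-cover descent of Bruin and Stoll \cite{BS}. The factor $2^{-g}$ in
\eqref{eq:product} comes from the prime $2$. The second factor comes from
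the primes of size $g^{\log4+o(1)}$ modulo which $f$ has about twice the
usual number of irreducible factors.
\end{remark}

The global input to both theorems is the orbit counting of
\cite{BG,Bh,BGW}, which we quote as Theorem~\ref{thm:count}. Bhargava
\cite{Bh} already bounds $\dev_g$ by a product of local densities,
including factors at the odd primes. What is new in
Theorem~\ref{thm:even} is the evaluation of the product. The proof of
Theorem~\ref{thm:odd} uses the form of Chabauty's method developed in
\cite{PS}, which builds on an idea of McCallum. We add a bound,
independent of $g$, for the denominators of the $2$-adic logarithm on a
random Jacobian, and a sieve at odd primes.

Implied constants are absolute, and a bar denotes reduction modulo the
prime under discussion.

\section{Local classes}\label{sec:local}

We begin with some facts about $2$-descent. Let $k$ be a field of
characteristic other than $2$ over which $C$ has a divisor of degree one,
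and let $L=k[x]/(f)=k[\theta]$. The rule $(a,b)\mapsto a-\theta$, for
$b\ne0$, extends multiplicatively to a map
\begin{equation}\label{eq:xT}
J^1(k)/2J(k)\longrightarrow L^{*}/L^{*2}k^{*}.
\end{equation}
Its nonempty fibres are the orbits of the hyperelliptic involution, and
they all have the same size \cite[\S11]{PSc}. In the odd family, if an
affine point $(a,b)$ lies in $2J(k)$, then $a-\theta$ is a square in $L$
\cite{Sch}. We also use the standard formula
\begin{equation}\label{eq:size}
|J(\Q_p)/2J(\Q_p)|=|2|_p^{-g}\,|J(\Q_p)[2]|.
\end{equation}

By a \emph{Selmer element} we mean, in the odd family, a nonzero element
of $\Sel_2(J)$. In the even family we mean an element of the $2$-Selmer
set $\Sel_2(J^1)$ of an everywhere locally soluble curve. A Selmer element
has an image in each $A_p(f)$.

The sets $A_p(f)$ can be identified with one another as $f$ runs over a
small ball of separable polynomials (compare \cite[\S8]{PS}). So it makes
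sense to say that a subset $B_p(f)\subseteq A_p(f)$ is locally constant.
For example, $W_p(f)$ is locally constant, because the family of curves is
smooth and proper.

\begin{theorem}[Bhargava--Gross; Bhargava; Bhargava--Gross--Wang]
\label{thm:count}
Fix $g$ and one of the two families. Let $\Sigma$ be a finite set of
primes, and for $p\in\Sigma$ let $B_p(f)\subseteq A_p(f)$ be locally
constant. The curves having a Selmer element whose image lies in $B_p(f)$
for every $p\in\Sigma$ have upper density at most
$$
2\prod_{p\in\Sigma}\E\,\frac{|B_p(f)|}{|J(\Q_p)/2J(\Q_p)|}.
$$
\end{theorem}

For the odd family see \cite[Theorems 11.1 and 12.4]{BG}, and
\cite[\S8]{PS} for the passage to equations with $f_1\ne0$. For the even
family see \cite[\S\S10--12]{BGW}, which rests on \cite{Bh}.
Theorem~12.4 of \cite{BG} is worded for one place, but its proof gives the
statement above. Indeed, in both families the number of Selmer elements is
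bounded by the Tamagawa number $2$ times a product of local masses, and
the mass at $p$ is an integral over $f$ of a sum of equal terms indexed by
$A_p(f)$. Imposing $B_p$ restricts that sum and leaves the other masses
unchanged.

Our first lemma says that a curve occupies few local classes, however
large its genus. We subdivide $\Z_p$ into discs, as in \cite{BS} and
\cite[\S9]{PS}, and find the probability of a cluster of roots by
translating and rescaling, as in \cite[\S2]{BGMR}.

\begin{lemma}\label{lem:few}
In either family, $\E\,|W_p|\ll p$. In particular, $\mu_2\ll2^{-g}$.
\end{lemma}

\begin{proof}
The map $C(\Q_p)\to A_p$ is locally constant, and \eqref{eq:xT} is at most
two-to-one. So it suffices to count the classes of $a-\theta$ for those
$a\in\Q_p$ at which $f(a)$ is a nonzero square.

First take $a\in\Z_p$. Call a disc $c+p^j\Z_p\subseteq\Z_p$
\emph{crowded} if at least two roots $\alpha\in\overline{\Q}_p$ of $f$
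satisfy $|\alpha-c|\le p^{-j}$. In that case a coefficient of largest
absolute value of
$$
f(c+p^jx)=f(c)+p^jf'(c)x+p^{2j}x^2(\cdots)
$$
occurs in degree at least $2$. Hence $p^{2j}\mid f(c)$ and
$p^j\mid f'(c)$. The pair $(f(c),f'(c))$ is uniform in $\Z_p^2$, so this
has probability $p^{-3j}$. The number $N$ of crowded discs therefore has
$\E N\le\sum_{j\ge0}p^{-2j}\le4/3$. A disc containing a crowded disc is
crowded, so $\Z_p$ is the union of $1+(p-1)N$ uncrowded discs.

Let $a$ and $a'$ lie in an uncrowded disc $c+p^j\Z_p$, with
$a-a'\in4p^j\Z_p$, and let $f(a)$ and $f(a')$ be nonzero squares. If
$|\alpha-c|>p^{-j}$, then $(a'-\alpha)/(a-\alpha)=1+4z$ with $|z|<1$,
which is a square in $\Q_p(\alpha)$. At most one root remains. It lies in
$\Q_p$, and its ratio is also a square, since the product of all the
ratios is $f(a')/f(a)$. Thus each uncrowded disc gives at most four
classes.

Now take $a\notin\Z_p$. In the even family, apply the above to
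$x^nf(1/x)$, which has the same distribution as $f$. In the odd family
$\theta$ is integral, so the class of $1-\theta/a$ depends only on $1/a$
modulo $4p\Z_p$, and there are at most four classes.

The last assertion follows from \eqref{eq:size}.
\end{proof}

\section{Finite fields}\label{sec:ff}

In this section and the next we work with the even family. Let $p$ be odd
and let $\chi$ be the Legendre symbol. The idea is that the points of the
reduced curve fall into the classes of $A_p$ like balls thrown at random
into boxes, so that the proportion of empty boxes is given by a Poisson
law.

Suppose that $\bar f=c\,h_1\cdots h_r$ is squarefree of degree $n$, with
$h_i$ monic and irreducible of degree $d_i$. Let $\cY$ be the set of
vectors $\epsilon\in\{\pm1\}^r$ with $\prod\epsilon_i=\chi(c)$, taken
modulo multiplication by $((-1)^{d_i})_i$. Each element of $\cY$ consists
of $e$ vectors, where $e=1$ if all the $d_i$ are even and $e=2$ otherwise.
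Thus $|\cY|=2^{r-1}/e$. Say that $a\in\F_p$ \emph{hits} an element of
$\cY$ if $(\chi(h_i(a)))_i$ is one of its vectors. Let $Z$ be the
proportion of the elements of $\cY$ that are not hit, and let $s$ be the
number of $i$ with $d_i\le20$.

\begin{lemma}\label{lem:good}
We have $Z-(s+2)/|\cY|\le1-w_p(f)\le Z$.
\end{lemma}

\begin{proof}
The kernel of reduction on $J(\Q_p)$ is a pro-$p$ group. Hence
$A_p=\Pic^1(\bar C)/2\Pic^0(\bar C)$, and $W_p$ is the image of
$\bar C(\F_p)$. Over $\F_p$, the map \eqref{eq:xT} takes values in $\cY$,
and it sends $(a,b)$ to $(\chi(h_i(a)))_i$ when $b\ne0$.

This map is onto $\cY$. To see this, adjoin to $\F_p(\bar C)$ the square
roots of $\prod_{i\in I}h_i$ for those $I\subseteq\{1,\dots,r-1\}$ with
$\sum_{i\in I}d_i$ even. The result is a geometrically connected
unramified abelian cover of degree $|\cY|$. By class field theory, its
Artin map is surjective on $\Pic^1(\bar C)$, and this map factors through
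$\cY$.

Since $W_p$ is stable under the hyperelliptic involution, it is a union of
fibres of \eqref{eq:xT}. So $w_p$ is the proportion of $\cY$ covered by
$\bar C(\F_p)$. The affine points with $b\ne0$ cover exactly the elements
that are hit, and there are at most $s+2$ other points.
\end{proof}

Now let $\sigma$ be a uniformly random permutation of $n$ letters, with
cycle lengths $d_1,\dots,d_r$. Define $e$ and $s$ as above, and set
$$
\lambda_p=e\,p\,2^{-r}.
$$

\begin{lemma}\label{lem:poisson}
For odd $p$, we have
\begin{align}
1-\mu_p&\le(1+O(p^{-1/3}))\,\E\exp(-\lambda_p)+O(1/p),\label{eq:up}\\
1-\mu_p&\ge(1-O(p^{-1/3}))\,\E\exp(-\lambda_p)-O((\log p)/p).\label{eq:low}
\end{align}
\end{lemma}

\begin{proof}
We may assume that $p$ is large. Given $\sigma$, choose $c\in\F_p^{*}$ and
$\theta_i\in\F_{p^{d_i}}$ uniformly and independently. Let $h_i$ be the
characteristic polynomial of $\theta_i$ over $\F_p$, and put
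$h=c\prod h_i$. Every squarefree polynomial of degree $n$ equals $h$ with
probability $(p-1)^{-1}p^{-n}$, and equals $\bar f$ with probability
$p^{-n-1}$. There are $(p-1)^2p^{n-1}$ such polynomials. So we can couple
$f$ and $h$ in such a way that $\bar f=h$ is squarefree outside an event of
probability at most $2/p$. The definitions of $\cY$ and $Z$ make sense for
every outcome.

Call $i$ \emph{short} if $d_i\le20$ and \emph{long} otherwise. The $j$th
factorial moment of $s$ is at most $(1+\frac12+\dots+\frac1{20})^j$. Hence
$\E\exp(10s)\ll1$, and $s\le\frac1{10}\log p$ outside an event of
probability $O(1/p)$. Fix $\sigma$ with this property. Fix also $c$ and
the short $\theta_i$, and assume, at a further cost of $O(1/p)$, that the
short $h_i$ are distinct and irreducible. We claim that the conditional
expectation of $Z$ is
\begin{equation}\label{eq:miss}
(1+O(p^{-1/3}))\exp(-\lambda_p)+O(1/p).
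\end{equation}

If $2^r>p^2$, then $Z$ and $\exp(-\lambda_p)$ are both $1-O(1/p)$. So
assume that $2^r\le p^2$, and fix an element $K$ of $\cY$. For $a\in\F_p$,
let $\pi_a$ be $2^{s-r}$ times the number of vectors in $K$ whose short
coordinates are the $\chi(h_i(a))$. Note that $\pi_a\le1$. By Weil's bound
for character sums, each pattern of short signs is taken at
$2^{-s}p+O(s\sqrt p)$ points. Therefore
\begin{equation}\label{eq:mean}
\sum_{a\in\F_p}\pi_a=\lambda_p(1+O(p^{-2/5})).
\end{equation}

Set $j_0=\lceil10\log p\rceil$, and let $a_1,\dots,a_j$ be distinct, with
$j\le j_0$. The number $\chi(h_i(a))$ is the quadratic character of
$a-\theta_i$ in $\F_{p^{d_i}}$. So for long $i$, Weil's bound shows that
$\chi(h_i(a_1)),\dots,\chi(h_i(a_j))$ take prescribed signs with
probability $2^{-j}(1+O(j2^jp^{-21/2}))$. Since $2^j\le2p^7$ and
$r\ll\log p$, the probability that $a_1,\dots,a_j$ all hit $K$ is
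$$
\pi_{a_1}\cdots\pi_{a_j}\,(1+O(p^{-3})).
$$
Let $U\subseteq\F_p$ satisfy $\tau:=\sum_{a\in U}\pi_a\le1+\log p$. Apply
Bonferroni's inequalities both to these events and to independent events
of probabilities $\pi_a$. The probability that no element of $U$ hits $K$
is then
\begin{equation}\label{eq:bonf}
\prod_{a\in U}(1-\pi_a)
+O\Bigl(\frac{\tau^{j_0}}{j_0!}+\frac{\exp\tau}{p^3}\Bigr)
=\prod_{a\in U}(1-\pi_a)+O(1/p).
\end{equation}

If $\lambda_p\le\log p$, we may take $U=\F_p$. Here
$\pi_a\le2^{1+s-r}\ll p^{-9/10}$, so by \eqref{eq:mean} the product is
$(1+O(p^{-1/3}))\exp(-\lambda_p)$. If $\lambda_p>\log p$, choose $U$ with
$|\tau-\log p|\le1$. Then \eqref{eq:bonf} shows that $K$ is missed with
probability $O(1/p)$. Averaging over $K$ proves \eqref{eq:miss}.

Lemma~\ref{lem:good} now gives \eqref{eq:up}. For \eqref{eq:low}, discard
the permutations with $\lambda_p>\log p$, which contribute at most $1/p$
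to $\E\exp(-\lambda_p)$. For the others, $1/|\cY|\ll(\log p)/p$. Since
$\E s\ll1$, Lemma~\ref{lem:good} gives \eqref{eq:low}.
\end{proof}

\section{Asymptotics}\label{sec:asymp}

We prove Theorem~\ref{thm:even} by summing Lemma~\ref{lem:poisson} over
$p$. The very small and very large primes need separate estimates.

\begin{lemma}\label{lem:ends}\
\begin{enumerate}
\item For every prime $p$, we have $\mu_p\gg|2|_p^{g}\,n^{-2}$.
\item If $p>100^n$, then $1-\mu_p\ll p^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) With probability at least $1/8$, the coefficient $f_0$ is the square
of a unit. Condition on this. Then $C(\Q_p)$ is nonempty, and
$\bar f/\bar f_0$ is a uniformly random monic polynomial. Let $\Omega$ be
its number of irreducible factors, counted with multiplicity. We have
$$
\E\,\Omega\le\sum_{d\le n}\frac{p^d}{d(p^d-1)}\le2(1+\log n).
$$
The module $J[2]$ embeds in the group of sets of roots of $f$ modulo
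complementation. There are at most $\Omega$ Galois orbits of roots, and
$|H^1(\Q_p,\Z/2\Z)|\le8$. Hence $|J(\Q_p)[2]|\le2^{\Omega+2}$. Now use
\eqref{eq:size} and Jensen's inequality.

(2) Let $F$ be the binary form of degree $n$ attached to $f$. Each of the
following events has probability $O(p^{-2})$:
\begin{itemize}
\item $\bar F$ is divisible by the square of a form of degree at least $2$;
\item $\bar F$ has a rational triple root;
\item $\bar F$ has a rational double root, and $p^2$ divides the value of
$F$ at a lift of it.
\end{itemize}
Outside these events the Weierstrass model is regular, and its special
fibre $\bar C$ is geometrically integral, with at worst one node. Thus
$A_p=\Pic^1(\bar C)/2\Pic^0(\bar C)$, a set of size at most $4^g$.

A quadratic character of $\Pic(\bar C)$ that is nontrivial on
$\Pic^0(\bar C)$ corresponds to a geometrically connected double cover of
the normalization, with at most two branch points. By Weil's bound, its
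sum over the smooth points of $\bar C(\F_p)$ has absolute value at most
$n\sqrt p+2$. There are at least $p-n\sqrt p-1$ smooth points, which is
more than $4^g(n\sqrt p+2)$. So every class contains a smooth point. These
points lift, and $w_p=1$.
\end{proof}

\begin{lemma}\label{lem:sum}
We have
$$
\sum_p\E\exp(-\lambda_p)=\frac{g}{(\log4)\log g}
+O\Bigl(\frac{g}{(\log g)^2}\Bigr).
$$
\end{lemma}

\begin{proof}
The number of cycles has generating function
\begin{equation}\label{eq:gf}
\E\,z^r=z(z+1)\cdots(z+n-1)/n!\,.
\end{equation}
In particular $\E\,2^r=n+1$. The permutations with $e=1$ contribute only
$1$ to this expectation, namely the coefficient of $t^n$ in
$(1-t^2)^{-1}$. Since $\sum_p\exp(-p2^{-r})\le2^r$, we may replace
$\lambda_p$ by $p2^{1-r}$ at a cost of $O(1)$. By the prime number
theorem,
$$
\sum_p\exp(-p2^{1-r})=\frac{2^{r-1}}{r\log2}+O\Bigl(\frac{2^r}{r^2}\Bigr).
$$

Let $\E'$ denote expectation after weighting $\sigma$ by $2^r/(n+1)$. By
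\eqref{eq:gf}, $r$ is then distributed as a sum of independent Bernoulli
variables with means $2/(j+2)$, for $0\le j<n$. Its mean is
$\bar r=2\log n+O(1)$, and its variance is at most $\bar r$. By Chernoff's
bound, $r<\bar r/2$ with probability at most $\exp(-\bar r/8)$. Hence
$\E'r^{-2}\ll\bar r^{-2}$, and the identity
$$
\frac1r=\frac1{\bar r}-\frac{r-\bar r}{\bar r^2}
+\frac{(r-\bar r)^2}{\bar r^2r}
$$
gives $\E'r^{-1}=\bar r^{-1}+O(\bar r^{-2})$. The sum in the lemma is
therefore
$$
\frac{n+1}{2\bar r\log2}+O\Bigl(\frac n{\bar r^2}\Bigr),
$$
and it remains to put $n=2g+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
A rational point gives a Selmer element with image in $W_p$ for all $p$.
Taking $B_p=W_p$ in Theorem~\ref{thm:count} and letting $\Sigma$ grow, we
get $\dev_g\le2\prod_p\mu_p$.

By Lemmas \ref{lem:few} and \ref{lem:ends}, we have
$\log\mu_2=-g\log2+O(\log n)$. The odd primes $p\le n^{9/10}$ contribute
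$O(n^{9/10}\log n)$ to $\sum\log\mu_p$, and the primes $p>100^n$
contribute $O(1)$.

Let $n^{9/10}<p\le100^n$. By \eqref{eq:gf},
$$
\E\exp(-\lambda_p)\le\E\,\lambda_p^{-1/2}\ll p^{-1/2}n^{\sqrt2-1}
\le n^{-0.03}.
$$
So \eqref{eq:up} shows that $-\log\mu_p=(1+O(n^{-0.03}))(1-\mu_p)$. Sum
\eqref{eq:up} over this whole range, and sum \eqref{eq:low} over the part
with $p\le n^3$. In each case the additive errors total $O(\log n)$. The
terms of the sum in Lemma~\ref{lem:sum} with $p\le n^{9/10}$ total at most
$n^{9/10}$. Those with $p>n^3$ total at most
$$
\sum_{p>n^3}\E\,\lambda_p^{-2}\ll n^{-3}\,\E\,4^r\ll1.
$$
Thus the sum of $-\log\mu_p$ over our range differs from the sum in
Lemma~\ref{lem:sum} by $O(n^{0.97})$. This proves \eqref{eq:product}.
\end{proof}

\begin{remark}
Including the real place does not change \eqref{eq:product}. Take the
coefficients uniform in $[-1,1]$. With probability $1/8$ we have
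$f_0\ge1/2$ and $|f_n|\ge1/2$. Then $C(\R)$ is nonempty, and $f$ has
$O(\sqrt{n\log n})$ real roots \cite{ET}. Hence
$\log|J(\R)/2J(\R)|\ll\sqrt{n\log n}$.
\end{remark}

\section{Monic polynomials}\label{sec:monic}

From now on we work with the odd family. In this section $f$ has
coefficients in $\Z_2$, and $v$ is the $2$-adic valuation.

Integration of the differentials $\omega_i=x^{g-i}\,dx/2y$, for
$1\le i\le g$, defines a homomorphism $\log\colon J(\Q_2)\to\Q_2^g$. Its
image is a lattice $\Lambda$. Let $m=m(f)$ be the least nonnegative
integer such that $2^m\Lambda\subseteq\Z_2^g$. We will show that $m$ is
small with high probability, uniformly in $g$.

Let $\cC$ be the projective curve over $\Z_2$ with charts $y^2=f(x)$ and
$y^2=x^{n+1}f(1/x)$. Since $n$ is odd, its special fibre is geometrically
integral and is smooth at $\infty$. In particular $\cC$ is normal. The
group scheme $G=\Pic^0_{\cC/\Z_2}$ is smooth and separated, with generic
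fibre $J$ and Lie algebra $H^1(\cC,\mathcal O)$
\cite[Chapters 8 and 9]{BLR}. The $\omega_i$ are a basis for the sections
of the relative dualizing sheaf, so in our coordinates this Lie algebra is
$\Z_2^g$.

\begin{lemma}\label{lem:lattice}
We have $4\Z_2^g\subseteq\Lambda$ and $2^m\le[J(\Q_2):G(\Z_2)]$.
\end{lemma}

\begin{proof}
Let $\hat G$ be the formal group of $G$. The logarithm maps
$\hat G(4\Z_2)$ onto $4\Z_2^g$, and maps $\hat G(2\Z_2)$ into $2\Z_2^g$.
The hyperelliptic involution acts on $G$ as $-1$, but it is the identity
on the special fibre of $\cC$. So $2G(\Z_2)\subseteq\hat G(2\Z_2)$, whence
$\log G(\Z_2)\subseteq\Z_2^g$. Multiplication by the index therefore
carries $\Lambda$ into $\Z_2^g$.
\end{proof}

The logarithm varies continuously with $f$. Since $\Lambda$ always
contains $4\Z_2^g$, it follows that $\Lambda$ and $m$ are locally
constant.

There is a unique way to write
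$$
f=a^2+xb^2+2c,
$$
where the polynomials $a$ and $b$ have coefficients in $\{0,1\}$ and
$c\in\Z_2[x]$. For random $f$, the reduction $\bar b$ is uniform among
monic polynomials of degree $g$. The reduction $\bar c$ is independent of
it and uniform among polynomials of degree at most $2g$. Let $b_*$ be the
largest divisor of $\bar b$ all of whose irreducible factors divide
$\bar c$.

\begin{lemma}\label{lem:index}
We have $m\le32\deg b_*+16\,v(\disc f)$.
\end{lemma}

\begin{proof}
The closed points of the affine special fibre correspond to the
irreducible polynomials $\varphi\in\F_2[x]$. Since $\bar f'=\bar b^2$, the
scheme $\cC$ is smooth at $\varphi$ unless $\varphi\mid\bar b$. If
$\varphi\mid\bar b$, the point is defined by the ideal
$(2,\varphi,y-a)$, and $y^2-f$ is congruent to $-2c$ modulo the square of
this ideal. So the non-regular points of $\cC$ correspond to the
irreducible factors of $b_*$.

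The special fibre is integral and principal, so $\Cl(\cC)=\Pic(C)$. A Weil
divisor is Cartier if it is principal in every completed local ring. Hence
\begin{equation}\label{eq:inject}
J(\Q_2)/G(\Z_2)\hookrightarrow\bigoplus_{\varphi\mid b_*}\Cl(R_\varphi),
\end{equation}
where $R_\varphi$ is the completed local ring of $\cC$ at $\varphi$.

Fix $\varphi$, and write $R=R_\varphi=S[y]/(y^2-f)$, where $S$ is the
completion of $\Z_2[x]$ at $(2,\varphi)$. A maximal Cohen--Macaulay
$R$-module $M$ is free over $S$, and $y$ acts on it by a matrix $Y$ with
$Y^2=f$. It has a free resolution over $R$ whose maps are alternately
$y-Y$ and $y+Y$. With a prime denoting $d/dx$, we have
$$
(y-Y)+(y+Y)=2y,\qquad (y-Y)Y'-Y'(y+Y)=-f'.
$$
These homotopies show that $t_1=2f=2y^2$ and $t_2=f'$ annihilate
$\Ext^1_R(M,N)$ for every $N$. Moreover $t_1,t_2$ is a system of
parameters of $S$, and so of $R$, because $\bar f'\ne0$ and
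$\disc f\ne0$.

We now use Maranda's theorem in the following form \cite[\S15.2]{LW}.
Suppose that a system of parameters $t_1,t_2$ of a two-dimensional
Cohen--Macaulay local ring annihilates $\Ext^1(M,N)$ for all maximal
Cohen--Macaulay $M$ and all finitely generated $N$. Then each such $M$ is
determined up to isomorphism by $M/(t_1^2,t_2^2)M$.

The elements of $\Cl(R)$ are the isomorphism classes of reflexive modules
of rank one. These are maximal Cohen--Macaulay, and for them $Y$ is a
$2\times2$ matrix. Therefore
$$
|\Cl(R)|\le|S/(t_1^2,t_2^2)|^4=|S/(t_1,t_2)|^{16}
=|S/(2,f')|^{16}\,|S/(f,f')|^{16}.
$$
The product of the numbers $|S/(2,f')|$ over $\varphi\mid b_*$ is
$2^{2\deg b_*}$. The product of the numbers $|S/(f,f')|$ is at most
$|\Z_2[x]/(f,f')|=2^{v(\disc f)}$. The result follows from
\eqref{eq:inject} and Lemma~\ref{lem:lattice}.
\end{proof}

\begin{lemma}\label{lem:moment}
We have $\E\,m^2\ll1$.
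\end{lemma}

\begin{proof}
Write $|h|=2^{\deg h}$ for $h\in\F_2[x]$. If $b_*=h$, then $h\mid\bar b$
and $\rad h\mid\bar c$, which has probability at most
$|h|^{-1}|\rad h|^{-1}$. Hence
$$
\E\,|b_*|^{1/2}\le
\prod_\varphi\Bigl(1+\frac1{|\varphi|(|\varphi|^{1/2}-1)}\Bigr)<\infty.
$$

It remains to bound the second moment of $v(\disc f)$. Let $u$ be the
product of the prime powers $\varphi^j$ with $j\ge2$ that exactly divide
$\bar f$, and let $d=\deg u$. The polynomial $u$ is a square times a cube,
so there are $O(2^{d/2})$ choices for it in degree $d$. Thus a given value
of $d$ has probability $O(2^{-d/2})$.

Condition on $\bar f$, and let $U$ be the monic factor of $f$ that lifts
$u$. Hensel factorization preserves Haar measure \cite[\S2]{BGMR}, so $U$
is uniformly distributed among the monic lifts of $u$. The complementary
factor is squarefree and prime to $u$ modulo $2$, so
$v(\disc f)=v(\disc U)$. We may assume that $d>0$. Fix all the
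coefficients of $U$ except the constant term $z$, which is uniform in a
coset of $2\Z_2$. Then
$$
\disc U=\pm d^d\prod_{1\le i\le d-1}(z-z_i)
$$
for fixed $z_i\in\overline{\Q}_2$. For each integer $j\ge1$, we have
$v(z-z_i)\ge j$ with probability at most $2^{1-j}$. So the conditional
second moment of $v(\disc f)$ is $O(d^4)$. Sum over $d$ and apply
Lemma~\ref{lem:index}.
\end{proof}

\section{The leading constant}\label{sec:const}

The plan for Theorem~\ref{thm:odd} is as follows. Write a rational point
as $P=2^kQ$ with $Q\notin2J(\Q)$, so that $Q$ gives a Selmer element. When
$k$ is large, $P$ is $2$-adically close to $\infty$, and $\log Q$ lies in
one of two classes of $\Lambda/2\Lambda$. This gives the term
$4\cdot2^{-g}$. When $k$ is bounded, the odd primes make the contribution
negligible.

\begin{lemma}\label{lem:integral}
Suppose that some $P\in C(\Q_p)\cap2J(\Q_p)$ has $x(P)\in\Z_p$.
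\begin{enumerate}
\item If $p=2$, then $f$ lies in a fixed set of at most $2^{n+2}$ of the
$4^n$ classes modulo $4$.
\item If $p$ is odd, then $f$ lies in a fixed set of classes modulo $p$,
whose proportion tends to $0$ as $g\to\infty$ with $p$ fixed.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_0=x(P)$. Then $x_0-\theta=\xi^2$ for an integral element $\xi$ of
$L$. Write the characteristic polynomial of $\xi$ as
$h(X)=h_0(X^2)+Xh_1(X^2)$. We have $f(x_0-X^2)=h(X)h(-X)$, that is,
\begin{equation}\label{eq:norm}
f(x_0-u)=h_0(u)^2-u\,h_1(u)^2.
\end{equation}
For $p=2$, this shows that $f$ modulo $4$ is determined by $x_0$ modulo
$4$ and $h$ modulo $2$, which proves (1).

Let $p$ be odd, and let $\varphi\in\F_p[u]$ be a monic irreducible
polynomial modulo which $u$ is not a square. By \eqref{eq:norm}, $\varphi$
cannot divide $\bar f(\bar x_0-u)$ exactly once. For fixed $\bar x_0$ and
random $f$, it does so with probability $q^{-1}-q^{-2}$, where
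$q=p^{\deg\varphi}$. Any finitely many of these events are independent
once $n$ is large, and the sum of their probabilities diverges. As there
are only $p$ values of $\bar x_0$, this proves (2).
\end{proof}

For nonzero $\mathbf v\in\Q_2^g$, scale $\mathbf v$ to a primitive vector
of $\Lambda$, and let $\rho(\mathbf v)$ be its class in
$\Lambda/2\Lambda$. By \cite[Proposition 3.1]{PS}, if the coordinates of
$\mathbf v(u)$ are polynomials of degree at most $N$, then
$\rho(\mathbf v(u))$ takes at most $2N+1$ values for $u\in\Q_2$. Let
$\mathbf e=(1,0,\dots,0)$.

\begin{lemma}\label{lem:disc}
There is a locally constant set $\Gamma(f)\subseteq\Lambda/2\Lambda$, of
size at most $2m+5$, with the following properties. Let $P\in C(\Q_2)$ be
an affine point with $x(P)\notin\Z_2$. Then:
\begin{enumerate}
\item $\log P\ne0$ and $\rho(\log P)\in\Gamma(f)$.
\item If $P\in2^kJ(\Q_2)$ with $k\ge2m+2$, then
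$\rho(\log P)=\rho(\mathbf e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $t=x^g/y$ is a parameter on the residue disc of $\infty$, and
$t(P)$ is a nonzero element of $2\Z_2$. Put $u=t^2$ and $z=1/x$. Then
$u=z/(1+f_1z+\dots+f_nz^n)$, so $z\in u+u^2\Z_2[[u]]$, and
$$
\omega_i=-z^{i-2}u\,\frac{dz}{du}\,dt\in-t^{2i-2}(1+t^2\Z_2[[t^2]])\,dt .
$$
Integration introduces only odd denominators. Thus
$$
\log P=t\,H(t^2),\qquad H\in\Z_2[[u]]^g,\qquad H(0)=-\mathbf e .
$$
In particular $H(t^2)$ is primitive in $\Z_2^g$. Define
$\Gamma(f)=\{\rho(H(t^2)):t\in2\Z_2\}$.

Suppose that $\mathbf v$ is primitive in $\Z_2^g$ and that
$\mathbf v'\equiv\mathbf v\pmod{2^{m+3}}$. Then
$\mathbf v\notin2^{m+1}\Lambda$, while
$\mathbf v'-\mathbf v\in2^{m+1}\Lambda$ by Lemma~\ref{lem:lattice}. Hence
$\rho(\mathbf v')=\rho(\mathbf v)$. We may therefore truncate $H$ to a
polynomial of degree at most $m+2$ without changing $\Gamma(f)$. This
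shows that $\Gamma(f)$ is locally constant and has at most $2m+5$
elements.

In the situation of (2), we have $\log P\in2^{k-m}\Z_2^g$, so
$v(t)\ge m+2$. Then $H(t^2)\equiv-\mathbf e\pmod{2^{m+3}}$, and (2)
follows.
\end{proof}

\begin{lemma}\label{lem:sieve}
Fix $\kappa\ge1$ and a prime $\ell\equiv1\pmod{2^{\kappa+1}}$. There is a
locally constant set $B_\ell(f)\subseteq A_\ell(f)$ that contains the
class of every $Q\in J(\Q_\ell)$ such that $2^kQ\in C(\Q_\ell)$ for some
$1\le k\le\kappa$, and that satisfies
$$
\E\,\frac{|B_\ell|}{|A_\ell|}\le1-\frac1{10\ell}
$$
for all sufficiently large $g$.
\end{lemma}

\begin{proof}
Call $f$ \emph{useful} if it lies outside the classes of
Lemma~\ref{lem:integral}(2), and if
$\bar f\equiv\gamma(x-x_0)^2\pmod{(x-x_0)^3}$ for some $x_0\in\F_\ell$ and
some nonzero square $\gamma$. For $n\ge3\ell$, the second condition has
probability
$$
1-\Bigl(1-\frac{\ell-1}{2\ell^3}\Bigr)^{\ell}\ge\frac1{4\ell}.
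$$
So for large $g$, the polynomial $f$ is useful with probability at least
$1/(5\ell)$. If $f$ is useful, let $B_\ell$ be the image of
$J(\Q_\ell)[2^\kappa]$. Otherwise let $B_\ell=A_\ell$.

Let $f$ be useful, and form $\cC$ and $G$ over $\Z_\ell$ as in
Section~\ref{sec:monic}. Suppose that $P=2^kQ$ lies on $C$, with
$1\le k\le\kappa$. By Lemma~\ref{lem:integral}, $P$ reduces to $\infty$.
So it lies in the kernel of $G(\Z_\ell)\to G(\F_\ell)$, which is a
pro-$\ell$ group. Hence $P=2^{k+1}Q'$ for some $Q'$, and $Q-2Q'$ is killed
by $2^k$. Thus the class of $Q$ lies in $B_\ell$.

The special fibre is integral and has a split node, so $G(\F_\ell)$
contains a copy of $\F_\ell^{*}$. It therefore contains an element of
order $2^{\kappa+1}$, which lifts to an element of the same order in
$J(\Q_\ell)$. Now $J(\Q_\ell)$ is the product of a finite $2$-group and a
uniquely $2$-divisible group, and the finite group has a cyclic factor of
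order greater than $2^\kappa$. So $B_\ell$ is a proper subgroup of
$A_\ell$, and $|B_\ell|\le|A_\ell|/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Outside a set of curves of density zero, $f$ is irreducible and every
rational point other than $\infty$ has infinite order
\cite[\S\S7--8]{PS}. Discard that set. Discard also the classes in
Lemma~\ref{lem:integral}(1), which have density at most $2\cdot4^{-g}$.

Let $P\ne\infty$ be a rational point on a remaining curve, and write
$P=2^kQ$ with $Q\in J(\Q)\setminus2J(\Q)$. Then $Q$ gives a Selmer
element. The logarithm induces a surjective homomorphism from $A_2$ to the
group $\Lambda/2\Lambda$, of order $2^g$. It sends $Q$ to $0$ or to
$\rho(\log P)$. If $k\ge1$, then $x(P)\notin\Z_2$, and
Lemma~\ref{lem:disc} applies.

Fix an integer $T\ge1$, and set $\kappa=2T+1$. Fix also a finite set
$\Sigma_0$ of primes congruent to $1$ modulo $2^{\kappa+1}$. We apply
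Theorem~\ref{thm:count} in each of four cases, which together cover all
possibilities.

\smallskip
\emph{Case 1: $k=0$.} Take $\Sigma=\{2,3\}$ and $B_p=W_p$. The upper
density is at most $2\mu_2\mu_3\ll2^{-g}\mu_3$. We have $|A_3|=2^{r-1}$,
where $r$ is the number of irreducible factors of $f$ over $\Q_3$. This
number is at least the number of distinct irreducible factors of $\bar f$,
so it tends to infinity in probability. By Lemma~\ref{lem:few},
$\E\,|W_3|\ll1$. Hence $\mu_3\to0$, and this case contributes
$o(2^{-g})$.

\smallskip
\emph{Case 2: $k\ge1$ and $m>T$.} Take $\Sigma=\{2\}$. Let $B_2$ be the
preimage of $\{0\}\cup\Gamma(f)$ when $m>T$, and let it be empty
otherwise. By Lemma~\ref{lem:moment}, the upper density is at most
$$
2^{1-g}\,\E\bigl((2m+6)\mathbf 1_{m>T}\bigr)\ll2^{-g}/T.
$$

\smallskip
\emph{Case 3: $1\le k\le\kappa$.} Take $\Sigma=\{2\}\cup\Sigma_0$. Let
$B_2$ be the preimage of $\{0\}\cup\Gamma(f)$, and take $B_\ell$ from
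Lemma~\ref{lem:sieve}. For large $g$, the upper density is at most
$$
2^{1-g}\,\E(2m+6)\prod_{\ell\in\Sigma_0}\Bigl(1-\frac1{10\ell}\Bigr)
\ll2^{-g}\prod_{\ell\in\Sigma_0}\Bigl(1-\frac1{10\ell}\Bigr).
$$

\smallskip
\emph{Case 4: $k>\kappa$ and $m\le T$.} Here $k\ge2m+2$. Take
$\Sigma=\{2\}$, and let $B_2$ be the preimage of $\{0,\rho(\mathbf e)\}$.
The upper density is at most $2\cdot2\cdot2^{-g}$.

\smallskip
Adding the four bounds gives
$$
\limsup_{g\to\infty}2^g\dodd_g\le4+O(1/T)
+O\Bigl(\prod_{\ell\in\Sigma_0}\Bigl(1-\frac1{10\ell}\Bigr)\Bigr).
$$
By Dirichlet's theorem, the product tends to $0$ as $\Sigma_0$ grows.
Finally, let $T\to\infty$.
\end{proof}

\begin{remark}
The weaker bound $\dodd_g\ll2^{-g}$ follows from Cases 1 and 2 alone, with
the condition on $m$ dropped. It uses Theorem~\ref{thm:count} only for
$\Sigma=\{2\}$.
\end{remark}

\section{Open questions}

{\bf 1. Highly divisible points.}\ Is $\dodd_g=o(2^{-g})$? For fixed $f$
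and large $k$, every class in the set $B_2$ of Case~4 contains a point $Q$
with $2^kQ\in C(\Q_2)\setminus\{\infty\}$. At a fixed odd prime the same
is true of every class. So local conditions on $Q$ modulo $2J$ cannot
lower the constant $4$, and a further global input is needed.

{\bf 2. Lower bounds.}\ Bhargava expects his product of local densities to
give the exact average size of the fake $2$-Selmer set
\cite[Remark 18]{Bh}. Does the proportion of curves in the even family for
which this set is nonempty also satisfy \eqref{eq:product}? We have proved
only the upper bound.

{\bf 3. Two points at infinity.}\ For monic $f$ of degree $2g+2$, Shankar
and Wang \cite{SW} bound the upper density of curves with an affine
rational point by $(48g+120)2^{-g}$. Can the factor $g$ be removed there
too?

\end{document}
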